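\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Hamilton cycle space of random regular graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n$-vertex graph $G$, write $\mathcal{C}(G)$ for its cycle space over $\mathbb{F}_2$ and $\mathcal{C}_n(G)$ for the subspace generated by its Hamilton cycles. Hefetz and Krivelevich proved that these spaces asymptotically almost surely coincide for the random regular graph $\mathcal{G}_{n,d}$, when $n$ is odd and $d$ is a large even constant. We give a short proof of this theorem, in which even cycles are written explicitly as sums of Hamilton cycles. It needs no parity switchers, no diameter estimates, and no routing of disjoint paths.

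The same argument recovers their theorems on regular graphs of even order and on randomly perturbed graphs, and answers their question on $(n,d,\lambda)$-graphs of constant degree.
\end{abstract}

\section{Introduction}

Let $G$ be a graph of order $n$, and regard sets of edges of $G$ as vectors over $\mathbb{F}_2$. The cycles of $G$ generate its \emph{cycle space} $\mathcal{C}(G)$, and those of length $k$ generate a subspace $\mathcal{C}_k(G)$. We study the equality $\mathcal{C}_n(G) = \mathcal{C}(G)$, which says that every cycle is a sum of Hamilton cycles. A sum of even cycles has an even number of edges, so for non-bipartite graphs this equality requires $n$ to be odd.

The equality has been established for Cayley graphs of abelian groups by Alspach, Locke, and Witte~\cite{ALW}, and for dense graphs and binomial random graphs by Heinig~\cite{Heinig1, Heinig2}, in each case under suitable hypotheses. Christoph, Nenadov, and Petrova~\cite{CNP} treated pseudo-random graphs by means of a gadget called a \emph{parity switcher}. Their method underlies the later work on Dirac graphs~\cite{HY}, on $\mathbb{G}(n,p)$ and the random graph process~\cite{HK, ZSC}, and on highly connected graphs~\cite{HKCE}. Hefetz and Krivelevich~\cite{HKGnd} used it to prove the next two theorems on the uniformly random $d$-regular graph $\mathcal{G}_{n,d}$. As in their paper, $d$ is fixed, $dn$ is even, and a.a.s.\ (asymptotically almost surely) means with probability tending to $1$ as $n \to \infty$.

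\begin{theorem}[\cite{HKGnd}] \label{th::odd}
For every sufficiently large $d$, if $n$ is odd and $G \sim \mathcal{G}_{n,d}$, then a.a.s.\ $\mathcal{C}_n(G) = \mathcal{C}(G)$.
\end{theorem}

\begin{theorem}[\cite{HKGnd}] \label{th::even}
For every sufficiently large $d$, if $n$ is even and $G \sim \mathcal{G}_{n,d}$, then a.a.s.\ $\mathcal{C}_{n-1}(G) = \mathcal{C}(G)$.
\end{theorem}

The proof of Theorem~\ref{th::odd} in~\cite{HKGnd}, which is the only earlier one we know of, starts from an extremal subgraph $R$ that meets every Hamilton cycle in an even number of edges. It shows that $R$ has small diameter even after some vertices are deleted, finds a short even cycle with an odd number of edges in $R$, and bounds the number of neighbours a vertex can have on a short path. It then extends the cycle to a parity switcher, using a routing theorem of Dragani\'c, Krivelevich, and Nenadov~\cite{DKN}. We replace all of these steps with the following criterion, whose proof takes one page and quotes no other result.

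\begin{theorem} \label{th::criterion}
Let $k \geq 3$ be a real number, and let $G$ be a graph of odd order $n$ with the following two properties.
\begin{enumerate}
\item[\emph{(H1)}] There is a partition $V(G) = A \cup B$ such that every vertex of $G$ has at least $k+2$ neighbours in each part.
\item[\emph{(H2)}] Every induced subgraph of $G$ with minimum degree at least $k$ is Hamilton-connected.
\end{enumerate}
Then $\mathcal{C}_n(G) = \mathcal{C}(G)$.
\end{theorem}

There are two observations behind it. First, an even cycle which alternates between two Hamilton-connected halves of the graph, and avoids some edge joining them, is a sum of Hamilton cycles, one for each of its edges. Second, a shortest even cycle outside $\mathcal{C}_n(G)$ can be made to alternate by moving its vertices between $A$ and $B$, and by minimality this costs each vertex at most two neighbours on the side where it ends up. The length of the cycle plays no role.

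Properties (H1) and (H2) do not involve the cycle space, and we verify them with tools that are also used in~\cite{HKGnd}: the Local Lemma, the expander mixing lemma, and the Hamilton-connectedness of expanders~\cite{DMMPS}. This gives a deterministic statement, from which Theorems~\ref{th::odd} and~\ref{th::even} follow by Friedman's eigenvalue bound~\cite{Friedman}.

\begin{theorem} \label{th::ndlambda}
There are constants $\varepsilon > 0$ and $d_0$ such that every $(n,d,\lambda)$-graph $G$ with $d \geq d_0$ and $\lambda \leq \varepsilon d$ satisfies $\mathcal{C}_n(G) = \mathcal{C}(G)$ if $n$ is odd, and $\mathcal{C}_{n-1}(G) = \mathcal{C}(G)$ if $n$ is even.
\end{theorem}

For odd $n$ this was known when $d$ is at least a large multiple of $\log n/\log(d/\lambda)$~\cite{HKGnd}, and the case of constant $d$ was posed there as an open problem.

The criterion also yields the remaining main result of~\cite{HKGnd}, which strengthens a theorem of Bohman, Frieze, and Martin~\cite{BFM} on the Hamiltonicity of randomly perturbed graphs.

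\begin{theorem}[\cite{HKGnd}] \label{th::perturbed}
For every $\delta > 0$ there is a constant $L$ with the following property. If $n$ is odd, $H$ is a graph on $[n]$ with minimum degree at least $\delta n$, and $G \sim \mathbb{G}(n,p)$ with $p \geq L/n$, then a.a.s.\ $\mathcal{C}_n(H \cup G) = \mathcal{C}(H \cup G)$.
\end{theorem}

Section~\ref{sec::prelim} fixes the notation and lists the results we quote. Theorem~\ref{th::criterion} is proved in Section~\ref{sec::criterion}, and is applied to randomly perturbed graphs in Section~\ref{sec::perturbed} and to regular graphs in Section~\ref{sec::random}; these two applications are independent. Section~\ref{sec::open} contains open problems. The optional Appendix~\ref{sec::elementary} verifies (H2) for $\mathcal{G}_{n,d}$ from first principles, which shows that Theorem~\ref{th::odd} requires neither~\cite{DMMPS} nor~\cite{Friedman}.

\section{Preliminaries and tools} \label{sec::prelim}

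Graphs have at least one vertex, logarithms are natural, and in statements about random graphs $n$ is assumed to be large. Paths and cycles are identified with their edge-sets, and sums of edge-sets are taken over $\mathbb{F}_2$. The length of a cycle $C$ is $|C|$. The \emph{colour classes} of an even cycle are the two parts of its bipartition. A graph is \emph{Hamilton-connected} if any two distinct vertices are the ends of a Hamilton path.

For $S \subseteq V(G)$, we write $G[S]$ for the subgraph induced by $S$, $N_G(S)$ for the set of vertices outside $S$ with a neighbour in $S$, and $\deg_G(v,S)$ for the number of neighbours of $v$ in $S$. For sets $S$ and $T$, which may intersect, we put $e_G(S,T) = \sum_{v \in S} \deg_G(v,T)$. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph of order $n$ whose adjacency eigenvalues $d = \lambda_1 \geq \ldots \geq \lambda_n$ satisfy $|\lambda_i| \leq \lambda$ for all $i \geq 2$.

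We use three textbook facts (see~\cite{AS}).
\begin{itemize}
\item \emph{Chernoff's bound.} If $Z \sim \textrm{Bin}(m,1/2)$, then $\mathbb{P}(|Z - m/2| > m/6) \leq 2e^{-m/18}$.
\item \emph{The Local Lemma.} Suppose that each of finitely many events has probability at most $q$ and is mutually independent of all but at most $D$ of the others. If $eq(D+1) \leq 1$, then with positive probability none of them occurs.
\item \emph{The expander mixing lemma.} Any vertex sets $S, T$ of an $(n,d,\lambda)$-graph $G$ satisfy
\begin{equation} \label{eq::mixing}
\left| e_G(S,T) - d|S||T|/n \right| \leq \lambda \sqrt{|S||T|}.
\end{equation}
\end{itemize}

We also quote the following two theorems.

\begin{theorem}[\cite{Friedman}] \label{th::Friedman}
For fixed $d \geq 3$ and $\eta > 0$, a.a.s.\ $\mathcal{G}_{n,d}$ is an $(n, d, 2\sqrt{d-1} + \eta)$-graph.
\end{theorem}

\begin{definition}
A graph $F$ of order $m \geq 3$ is a \emph{$c$-expander} if every set $S$ of fewer than $m/(2c)$ vertices satisfies $|N_F(S)| \geq c|S|$, and any two disjoint sets of at least $m/(2c)$ vertices each are joined by an edge.
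\end{definition}

\begin{theorem}[Theorem 7.1 in~\cite{DMMPS}] \label{th::expander}
There is a constant $c \geq 2$ such that all $c$-expanders are Hamilton-connected.
\end{theorem}

From now on $c$ denotes this constant. The following form of the theorem is convenient.

\begin{corollary} \label{cor::expander}
Let $F$ be a graph of order $m \geq 3$, and let $0 < s \leq m/(2c)$. Suppose that $|N_F(S)| \geq c|S|$ whenever $|S| < s$, and that any two disjoint sets of at least $s$ vertices each are joined by an edge. Then $F$ is Hamilton-connected.
\end{corollary}

\begin{proof}
If $s \leq |S| < m/(2c)$, then fewer than $s$ vertices lie outside $S \cup N_F(S)$, and so $|N_F(S)| > m - m/c \geq m/2 > c|S|$. Hence $F$ is a $c$-expander.
\end{proof}

\section{Sums of Hamilton cycles} \label{sec::criterion}

In this section we prove Theorem~\ref{th::criterion}. Our first lemma takes the place of the parity switcher.

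\begin{lemma} \label{lem::alternating}
Let $G$ be a graph of order $n$, and let $V(G) = A \cup B$ be a partition such that $G[A]$ and $G[B]$ are Hamilton-connected. Let $ab$ be an edge with $a \in A$ and $b \in B$, and let $C$ be a cycle which avoids $a$ and $b$ and all of whose edges join $A$ to $B$. Then $C \in \mathcal{C}_n(G)$.
\end{lemma}

\begin{proof}
For each $x \in V(C) \cap A$ fix a Hamilton path $P_x$ of $G[A]$ from $a$ to $x$, and for each $y \in V(C) \cap B$ fix a Hamilton path $P_y$ of $G[B]$ from $y$ to $b$. For every edge $xy$ of $C$, where $x \in A$ and $y \in B$,
$$
H_{xy} := P_x + xy + P_y + ab
$$
is a Hamilton cycle of $G$. Add up these cycles. Each path $P_v$ occurs twice, once for each edge of $C$ at $v$. The edge $ab$ occurs $|C|$ times, and $|C|$ is even. Therefore $\sum_{xy \in C} H_{xy} = C$.
\end{proof}

The second lemma will let us adapt a partition to a given cycle.

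\begin{lemma} \label{lem::minimal}
Let $C$ be an even cycle of a graph $G$ which is not a sum of shorter even cycles of $G$, and let $Y$ be a colour class of $C$. Then $\deg_G(v,Y) \leq 2$ for every $v \in V(G) \setminus Y$.
\end{lemma}

\begin{proof}
Suppose that $v \notin Y$ has three neighbours in $Y$. If $v$ lies on $C$, then one of these three edges is a chord joining the two colour classes. This chord splits $C$ into two shorter even cycles whose sum is $C$, a contradiction.

If $v$ does not lie on $C$, then the three neighbours divide $C$ into three arcs, each of even length at least $2$. Joining both ends of an arc to $v$ gives an even cycle of length at most $(|C| - 4) + 2 < |C|$. These three cycles add up to $C$, again a contradiction.
\end{proof}

Splitting a cycle in this way is a standard device. In the present context, a shortest even cycle with a prescribed parity property is considered in~\cite{HKCE}, where minimality serves to bound its length in terms of the independence number.

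\begin{proof}[Proof of Theorem~\ref{th::criterion}]
We first show that $\mathcal{C}_n(G)$ contains every even cycle. Suppose not, and let $C$ be a shortest even cycle outside $\mathcal{C}_n(G)$, with colour classes $X$ and $Y$. Then $C$ is not a sum of shorter even cycles, so Lemma~\ref{lem::minimal} applies to both $X$ and $Y$. Take $A$ and $B$ from (H1), and consider the partition of $V(G)$ into
$$
A' = (A \setminus Y) \cup X \qquad \textrm{and} \qquad B' = (B \setminus X) \cup Y.
$$
Every edge of $C$ joins $A'$ to $B'$. Every $v \in A'$ lies outside $Y$, and hence
$$
\deg_G(v,A') \geq \deg_G(v,A) - \deg_G(v,Y) \geq (k+2) - 2 = k.
$$
Thus $G[A']$ is Hamilton-connected by (H2), and by symmetry so is $G[B']$.

As $n$ is odd, some vertex $a$ is not on $C$; say $a \in A$. It has at least five neighbours in $B$ and at most four in $X \cup Y$, so it has a neighbour $b \in B \setminus V(C)$. Now $a \in A'$ and $b \in B'$, and Lemma~\ref{lem::alternating} gives $C \in \mathcal{C}_n(G)$, a contradiction.

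It remains to pass from even cycles to all cycles. By (H1) and (H2), $G$ itself is Hamilton-connected, and so it has a Hamilton cycle $H$. Each edge $f \in E(G) \setminus H$ lies on two cycles of $H \cup \{f\}$. Their lengths add up to the odd number $n+2$, so one of them, say $C_f$, is even. For any cycle $Z$ of $G$, the sum $Z + \sum_{f \in Z \setminus H} C_f$ is a subgraph of $H$ with all degrees even, and is therefore empty or equal to $H$. Hence $Z \in \mathcal{C}_n(G)$.
\end{proof}

\section{Randomly perturbed dense graphs} \label{sec::perturbed}

For dense graphs, each hypothesis of Theorem~\ref{th::criterion} can be checked with a single union bound.

\begin{proof}[Proof of Theorem~\ref{th::perturbed}]
We verify (H1) and (H2) for $H \cup G$ with $k = \delta n/4$. In a uniformly random partition of $[n]$ into two parts, the probability that some vertex has fewer than $\delta n/3$ of its $H$-neighbours in one of the parts is at most $2n e^{-\delta n/18} < 1$. Since $\delta n/3 \geq k+2$, this gives (H1).

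Let $s = k/(2c)$ and $L = 100c^2/\delta^2$. The probability that $G$ has no edge between some two disjoint sets of at least $s$ vertices each is at most $4^n e^{-ps^2} = o(1)$. Assume that there are no such sets, and let $F$ be an induced subgraph of $H \cup G$ with minimum degree at least $k$. Then $F$ has more than $k = 2cs$ vertices, and every $S \subseteq V(F)$ with $0 < |S| < s$ satisfies $|N_F(S)| \geq k - |S| \geq c|S|$. Corollary~\ref{cor::expander} now gives (H2).
\end{proof}

\section{Random regular graphs} \label{sec::random}

Here we prove Theorem~\ref{th::ndlambda} and deduce Theorems~\ref{th::odd} and~\ref{th::even}. The next two lemmas supply (H1) and (H2). Both are routine, and similar arguments appear in~\cite{HKGnd, ZSC}.

\begin{lemma} \label{lem::split}
If $d$ is sufficiently large, then every $d$-regular graph has a vertex partition $A \cup B$ such that every vertex has at least $d/3$ neighbours in each part.
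\end{lemma}

\begin{proof}
Assign the vertices to $A$ and $B$ independently and uniformly. The event that a given vertex $v$ violates the conclusion has probability at most $2e^{-d/18}$. It is mutually independent of the corresponding events for the other vertices, except for the fewer than $d^2$ vertices that share a neighbour with $v$. Since $e \cdot 2e^{-d/18} \cdot d^2 \leq 1$, the Local Lemma applies.
\end{proof}

\begin{lemma} \label{lem::induced}
Let $G$ be an $(n,d,\lambda)$-graph with $d \geq 8$ and $\lambda \leq d/(20c)$. Then every induced subgraph $F$ of $G$ with minimum degree at least $d/4$ is Hamilton-connected.
\end{lemma}

\begin{proof}
We apply Corollary~\ref{cor::expander} with $s = n/(10c)$. Since $ds/n > \lambda$, inequality~\eqref{eq::mixing} shows that any two disjoint sets of at least $s$ vertices each are joined by an edge.

Suppose that $S \subseteq V(F)$ satisfies $|N_F(S)| < c|S|$, and let $T = S \cup N_F(S)$. By~\eqref{eq::mixing},
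$$
\frac{d|S|}{4} \leq e_G(S,T) \leq \frac{d|S||T|}{n} + \lambda |S| \sqrt{c+1} \leq d|S| \left( \frac{|T|}{n} + \frac{1}{20} \right).
$$
Hence $|T| \geq n/5$, and so $|S| > |T|/(c+1) \geq s$, as required. Finally, the choice $S = V(F)$ gives $|V(F)| \geq n/5 = 2cs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th::ndlambda}]
Let $\varepsilon = 1/(20c)$, let $d_0 \geq 36$ be large enough for Lemma~\ref{lem::split}, and put $k = d/4$, so that $d/3 \geq k+3$. By Lemmas~\ref{lem::split} and~\ref{lem::induced}, properties (H1) and (H2) hold for $G$, and also for $G - v$ for every vertex $v$. If $n$ is odd, then Theorem~\ref{th::criterion} completes the proof.

If $n$ is even, we argue as in~\cite{HKGnd}. Applying Theorem~\ref{th::criterion} to the graphs $G - v$ shows that every cycle which misses a vertex belongs to $\mathcal{C}_{n-1}(G)$. A Hamilton cycle of $G$ has a chord, and so it is the sum of two such cycles.
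\end{proof}

\begin{proof}[Proof of Theorems~\ref{th::odd} and~\ref{th::even}]
By Theorem~\ref{th::Friedman}, a.a.s.\ $G$ is an $(n,d,2\sqrt{d})$-graph. Theorem~\ref{th::ndlambda} applies to it whenever $d \geq \max\{d_0, 4/\varepsilon^2\}$.
\end{proof}

\section{Concluding remarks and open problems} \label{sec::open}

Hefetz and Krivelevich~\cite{HKGnd} ask whether Theorem~\ref{th::odd} holds for every even $d \geq 4$. Our argument does not settle this, since it needs several neighbours of each vertex on both sides of a partition.

It is also natural to ask whether, for a large constant $c'$, every $c'$-expander $G$ of odd order $n$ satisfies $\mathcal{C}_n(G) = \mathcal{C}(G)$. Lemmas~\ref{lem::alternating} and~\ref{lem::minimal} hold in all graphs. What is missing is an analogue of Lemma~\ref{lem::split}, namely a partition such that every small set expands into both parts.

\appendix

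\section{Hamilton-connectedness from first principles} \label{sec::elementary}

Nothing above depends on this appendix. In the proof of Theorems~\ref{th::odd} and~\ref{th::even}, the mixing lemma and Theorems~\ref{th::Friedman} and~\ref{th::expander} served only to establish the following statement, which we now prove without them.

\begin{proposition} \label{prop::elementary}
For every sufficiently large $d$, a.a.s.\ every induced subgraph of $\mathcal{G}_{n,d}$ with minimum degree at least $d/4$ is Hamilton-connected.
\end{proposition}

The method is a known one. It combines P\'osa's rotations~\cite{Posa} with a union bound over sparse expanding subgraphs, an idea of Ben-Shimon, Krivelevich, and Sudakov~\cite{BKS}.

Let $\gamma = 1/200$. Call a graph $F$ with $V(F) \subseteq [n]$ \emph{good} if it is connected and $|N_F(S)| \geq 5|S|$ for every $S \subseteq V(F)$ with $|S| \leq \gamma n$. Given distinct $x,y \in V(F)$, let $\ell(F)$ be the largest length of a path in $F \cup \{xy\}$ that uses the edge $xy$. A pair $uv$ of distinct vertices of $F$ is a \emph{booster} for $(F,x,y)$ if $F \cup \{uv\}$ has a Hamilton path from $x$ to $y$, or if $\ell(F \cup \{uv\}) > \ell(F)$.

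\begin{lemma} \label{lem::Posa}
If $F$ is good and $x,y \in V(F)$ are distinct, then there are more than $\gamma n$ vertices each of which lies in more than $\gamma n$ boosters for $(F,x,y)$.
\end{lemma}

\begin{proof}
Call a path of $F \cup \{xy\}$ \emph{optimal} if it uses $xy$ and has length $\ell(F)$; note that $\ell(F) \geq 2$. The ends $u,v$ of an optimal path form a booster. Indeed, $uv$ closes the path into a cycle through $xy$. If this cycle is spanning, delete $xy$. Otherwise some edge of $F$ leaves the cycle, and adding it and deleting an adjacent cycle edge other than $xy$ gives a longer path.

It therefore suffices to show that if an optimal path $P$ starts at $w$, then more than $\gamma n$ vertices are joined to $w$ by optimal paths, since the same then applies to each of these vertices. If $(w, \ldots, z, z', \ldots, u)$ is optimal, $z' \neq u$, $uz \in E(F)$, and $zz' \neq xy$, then replacing $zz'$ with $uz$ gives an optimal path from $w$ to $z'$. Let $S$ be the set of last vertices of the paths obtained from $P$ by zero or more such \emph{rotations}.

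We claim that every $z \in N_F(S) \setminus \{x,y\}$ is adjacent on $P$ to a vertex of $S$. Take a path $Q$, obtained from $P$ by rotations, which ends at a neighbour $u$ of $z$. By optimality $z$ lies on $Q$. Its successor $z'$ on $Q$ belongs to $S$, because either $z' = u$ or a further rotation is possible. Every edge deleted by a rotation has an end in $S$. So if the claim fails for $z$, then all edges of $P$ at $z$ survive in $Q$. As $z \notin S$, it has the same degree in $P$ and in $Q$, and thus $zz' \in P$, a contradiction.

It follows that $|N_F(S)| \leq 2|S| + 2 < 5|S|$, whence $|S| > \gamma n$.
\end{proof}

We work in the configuration model (see Chapter 9 of~\cite{JLR}). Give each vertex of $[n]$ a set of $d$ points, let $M$ be a uniformly random perfect matching of the $dn$ points, and view its pairs as the edges of a multigraph on $[n]$. For fixed $d$, this multigraph is simple with probability bounded away from zero, and conditioned on this event it is distributed as $\mathcal{G}_{n,d}$.

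Fix $0 < \eta \leq \gamma/24$ such that $3\eta \log(e/(6\eta)) < \gamma^2/16$. Put $\alpha = \eta/216$ and $K = \lceil \eta d \rceil$, and \emph{mark} $K$ points of each vertex before choosing $M$.

\begin{lemma} \label{lem::configuration}
For every sufficiently large $d$, a.a.s.\ $M$ has the following properties.
\begin{enumerate}
\item[\emph{(a)}] For $\beta \in \{1/8, \eta/12\}$, every non-empty $T \subseteq [n]$ which spans at least $\beta d|T|$ edges satisfies $|T| > \beta n/3$.
\item[\emph{(b)}] Any two disjoint sets of at least $\alpha n$ vertices each are joined by an edge containing a marked point.
\item[\emph{(c)}] If at most $3\eta dn$ edges of $M$ form a good graph $F$ on the vertices they cover, and $x,y \in V(F)$ are distinct, then some edge of $M$ is a booster for $(F,x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $1 \leq t \leq \beta n/3$, $r = \lceil \beta dt \rceil \leq dn/4$, and $q = et/(\beta n) \leq e/3 < 1$. A given set of $t$ vertices spans at least $r$ edges with probability at most
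$$
\frac{(dt)^{2r}}{2^r r!} \left( \frac{2}{dn} \right)^r \leq \left( \frac{edt^2}{rn} \right)^r \leq q^{\beta dt}.
$$
There are at most $(en/t)^t = (e^2/(\beta q))^t$ such sets. For large $d$, the product of these two bounds is at most $q^t \leq \frac{et}{\beta n} (e/3)^{t-1}$, and the sum over $t$ is $O(1/n)$.

(b) Fix two such sets $S$ and $T$. Expose the partners of unmatched marked points of $S$ one at a time, until one falls in $T$. Each step succeeds with conditional probability at least $\alpha$ and uses at most two marked points of $S$. So the probability of failure is at most $(1-\alpha)^{K\alpha n/2}$, which is $o(4^{-n})$ for large $d$. There are at most $4^n$ choices of $S$ and $T$.

(c) Fix a matching $M_0$ of at most $3\eta dn$ pairs which forms a good graph $F$, fix $x$ and $y$, and condition on $M_0 \subseteq M$. Repeat the following step $\lceil \gamma dn/4 \rceil$ times: choose an unmatched point of a vertex that lies in more than $\gamma n$ boosters, and expose its partner. Before each step, at most $6\eta dn + \gamma dn/2 \leq 3\gamma dn/4$ points are matched. Hence the step can be carried out, by Lemma~\ref{lem::Posa}, and at least $\gamma dn/4$ of the possible partners give a booster. The probability of finding none is thus at most $(1 - \gamma/4)^{\gamma dn/4} \leq e^{-\gamma^2 dn/16}$. Moreover, since $M$ has $dn/2$ pairs,
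$$
\sum_{M_0} \mathbb{P}(M_0 \subseteq M) \leq \sum_{j \leq 3\eta dn} \binom{dn/2}{j} \leq \left( \frac{e}{6\eta} \right)^{3\eta dn}.
$$
So (c) fails with probability at most $n^2 (e/(6\eta))^{3\eta dn} e^{-\gamma^2 dn/16}$, which is $o(1)$ by the choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::elementary}]
We may assume that $M$ satisfies (a)--(c) and forms a simple graph $G$. Suppose that $G[U]$ has minimum degree at least $d/4$. Then $|U| > n/24$ by (a). Form a graph $F$ on $U$ by taking all edges of $G[U]$ that contain a marked point, together with $K$ arbitrary edges of $G[U]$ at each vertex. It has at most $2Kn$ edges.

We check that $F$ is good. Suppose that $|N_F(S)| < 5|S|$, and let $T = S \cup N_F(S)$. Then $|T| < 6|S|$, and $T$ spans at least $K|S|/2 \geq \eta d|T|/12$ edges. By (a) we have $|S| > |T|/6 > \alpha n$. Now (b) gives $|U \setminus T| < \alpha n$, and so $|S| > (n/24 - \alpha n)/6 > \gamma n$. Taking $S$ to be a component of $F$, we also see that every component contains more than $\alpha n$ vertices and misses fewer than $\alpha n$. Hence $F$ is connected.

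Given distinct $x,y \in U$, use (c) repeatedly to add to $F$ an edge of $G[U]$ which is a booster for the current graph. The graph remains good, and during the first $n$ steps it has at most $2Kn + n \leq 3\eta dn$ edges. Since $\ell$ can increase fewer than $n$ times, a Hamilton path of $G[U]$ from $x$ to $y$ appears within $n$ steps.
\end{proof}

\end{document}
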